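\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lb}{\lambda}
\newcommand{\mt}{\tilde{\mu}}
\newcommand{\lmmt}{\overline{\lambda}\mu\tilde{\mu}}
\newcommand{\lJmse}{\lambda\mathbf{J}^{\mathbf{mse}}}
\newcommand{\lch}{\lambda_{\oplus}}
\newcommand{\Ff}{F_{\mathsf{fix}}}
\newcommand{\Fof}{F^{\omega}_{\mathsf{fix}}}
\newcommand{\com}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\lst}[1]{\lceil #1\rceil}
\newcommand{\cps}[1]{[\![#1]\!]}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\imp}{\supset}
\newcommand{\cat}{\mathbin{+\!\!+}}
\newcommand{\fix}{\mathsf{fix}\,}
\newcommand{\cut}{\mathsf{cut}}
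\newcommand{\dd}{\mathsf{d}}
\newcommand{\zz}{\mathsf{z}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\Co}{\mathsf{Co}}
\newcommand{\Obj}{\mathsf{Obj}}
\newcommand{\Adr}{\mathsf{Adr}}
\newcommand{\List}{\mathsf{List}}
\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\node}{\mathsf{node}}
\newcommand{\tree}{\mathsf{tree}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\lam}{\mathsf{lam}}
\newcommand{\bin}{\mathsf{bin}}
\newcommand{\al}{\mathsf{l}}
\newcommand{\ar}{\mathsf{r}}
\newcommand{\St}{\mathcal{S}}

\begin{document}

\title[Garbage passing for the unrestricted classical sequent calculus]
{Continuation and Garbage Passing for the\\ Unrestricted Classical Sequent Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The whole of Curien and Herbelin's $\lmmt$-calculus, with neither the
call-by-name nor the call-by-value restriction, is translated into the pure
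$\lb$-calculus so that every reduction step of a typable expression becomes at
least one $\beta$-step. The earlier continuation-passing embeddings with this
property were confined to confluent fragments. Our translation is defined by
structural recursion, has quadratic size, and is typed in system $F$ with
positive recursive types. We also prove that the earlier method cannot reach
this far: no translation into strongly normalising $\lb$-terms that obeys the
usual substitution lemma strictly simulates unrestricted reduction, even on the
intuitionistic fragment and even with $\eta$ in the target. The embedding
extends to higher-order quantification and positive recursive types in the
source.
\end{abstract}

\maketitle
\tableofcontents

%*****************************************************************************
\section{Introduction}\label{sec:intro}

A translation \emph{strictly simulates} reduction if it turns each step of its
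source into one or more steps of its target. Strong normalisation then passes
from the target to the source. Continuation-passing style (CPS) translations
often miss this property, and Ikeda and Nakazawa \cite{IN} showed that it can be
restored by passing ``garbage'' along with the continuations. With such a
continuation-and-garbage-passing style (CGPS) translation, Esp\'{\i}rito Santo,
Matthes and Pinto \cite[\S4.2]{ESMP} obtained a strict simulation of $\lJmse$ by
$\beta$-reduction in the simply-typed $\lb$-calculus. The system $\lJmse$ is the
part of the $\lmmt$-calculus \cite{CH} that is both intuitionistic and
call-by-name, and they proposed the extension to $\lmmt$ as future work. Together
with Nakazawa, they later treated the classical call-by-name and call-by-value
fragments, also at second order \cite{ESMNP13}, and a calculus with modes that
contains both \cite{ESMNP14}.

All these sources are confluent, because they decide in advance which side of the
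cut $\com{\mu a.c}{\mt x.c'}$ is to act. Our subject is $\lmmt$ itself, where
both sides may act. Its strong normalisation is known, by symmetric reducibility
candidates \cite{BB,Pol} and by a combinatorial argument \cite{DN}. A simulation
by $\beta$-reduction is another matter, since the two unrelated reducts of that
cut must be reached in a confluent calculus. Laird \cite{Laird} simulates a
non-deterministic cut-elimination procedure by adding a choice operator to the
$\lb$-calculus. We keep the terms and the reduction of the target pure. Let $\Ff$
and $\Fof$ be systems $F$ and $F^\omega$ with positive recursive types. Both are
strongly normalising.

\begin{main}
Every expression $T$ of $\lmmt$ can be assigned, by structural recursions that
ignore typing, a pure $\lb$-term $\ov T$ of size $O(|T|^2)$ with the following
property. If $T$ is typable, then $\ov T$ is typable in $\Ff$, and
\[
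T\to T'\quad\Longrightarrow\quad \ov T\to_\beta^+\ov{T'} .
\]
The same holds, with target $\Fof$, for $\lmmt$ with higher-order quantification
and positive recursive types.
\end{main}

The conditions on the definition and the size of $\ov T$ matter. If strong
normalisation is taken for granted, one can map $T$ to a stack of identity
functions as high as the longest reduction of $T$ is long. That map is of no use
for proving termination. Ours is written down without performing any reduction of
$T$, and strong normalisation of the source is a corollary.

The translation has two stages. The first is a symmetric CPS translation into a
$\lb$-calculus with choice. The second, which is the main construction, replaces
choice by garbage. It maps a term $M$ to a program that unfolds into the composite
of the programs for all one-step reducts of $M$. Each of these reduces to the
identity, so any one of them is selected by erasing the others. The difficulty is
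to make the unfolding produce \emph{exactly} the translations of the reducts,
also under binders, with a well-typed term.

Our translation does not commute with substitution, and the second result of the
article is that this cannot be helped (Theorem~\ref{thm:nogo}). For translations
that obey the substitution lemma of \cite{ESMP}, the call-by-name restriction in
their simulation theorem cannot simply be dropped, whatever strongly normalising
type system is put on the target.

Two things are given up in comparison with \cite{ESMP}. The target has more than
simple types, even for a simply-typed source. Also, the simulation in the pure
calculus is asserted for typable expressions, whereas the first stage simulates
all expressions.

Section~\ref{sec:calculi} fixes the calculi. Section~\ref{sec:nogo} proves the
impossibility result. Section~\ref{sec:cgps} defines the translation and proves
the Main Theorem for simple types, and Section~\ref{sec:ho} adds quantifiers and
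recursive types. Section~\ref{sec:remarks} discusses related work.

%*****************************************************************************
\section{A classical sequent calculus and its target}\label{sec:calculi}

\subsection{The $\lmmt$-calculus}
An \emph{expression} $T$ is a term, a co-term or a command:
\[
t,u::=x\mid\lb x.t\mid\mu a.c\qquad\quad
e::=a\mid u::e\mid\mt x.c\qquad\quad
c::=\com te .
\]
We work up to renaming of bound variables. We write $[t/x]T$ and $[e/a]T$ for
capture-avoiding substitution, $x\notin T$ if $x$ is not free in $T$, and $|T|$
for the number of nodes of $T$. Until Section~\ref{sec:ho}, source types are built
from type variables with $\imp$. The typing rules are in Figure~\ref{fig:source}.

\begin{figure}[ht]
\caption{Typing rules of $\lmmt$}\label{fig:source}
\begin{gather*}
\frac{}{\Gamma,x:A\vdash x:A\,|\,\Delta}\qquad
\frac{\Gamma,x:A\vdash t:B\,|\,\Delta}{\Gamma\vdash\lb x.t:A\imp B\,|\,\Delta}\qquad
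\frac{c:(\Gamma\vdash a:A,\Delta)}{\Gamma\vdash\mu a.c:A\,|\,\Delta}\\[1ex]
\frac{}{\Gamma\,|\,a:A\vdash a:A,\Delta}\qquad
\frac{\Gamma\vdash u:A\,|\,\Delta\quad\Gamma\,|\,e:B\vdash\Delta}
     {\Gamma\,|\,u::e:A\imp B\vdash\Delta}\qquad
\frac{c:(\Gamma,x:A\vdash\Delta)}{\Gamma\,|\,\mt x.c:A\vdash\Delta}\\[1ex]
\frac{\Gamma\vdash t:A\,|\,\Delta\quad\Gamma\,|\,e:A\vdash\Delta}
     {\com te:(\Gamma\vdash\Delta)}
\end{gather*}
\end{figure}

Reduction $\to$ is the closure under all contexts of five rules:
\[
\begin{array}{rrcl@{\qquad}rrcl}
(\beta)&\com{\lb x.t}{u::e}&\to&\com u{\mt x.\com te}&
(\eta_\mu)&\mu a.\com ta&\to&t\quad(a\notin t)\\
(\pi)&\com{\mu a.c}e&\to&[e/a]c&
(\eta_{\mt})&\mt x.\com xe&\to&e\quad(x\notin e)\\
(\sigma)&\com t{\mt x.c}&\to&[t/x]c .
\end{array}
\]
Call-by-name forbids $\pi$ when $e$ begins with $\mt$, and call-by-value forbids
$\sigma$ when $t$ begins with $\mu$. We forbid neither. An expression is
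\emph{intuitionistic} if it can be written with one fixed co-variable. Up to
notation, $\lJmse$ consists of the intuitionistic expressions under call-by-name
reduction \cite[\S3.1]{ESMP}.

\subsection{The target}
Kinds and type constructors are given by
\[
\kappa::=\ast\mid\kappa\to\kappa\qquad\quad
A,B,U,V::=X\mid\lb X.A\mid AB\mid A\imp B\mid\forall X.A\mid\fix X.A .
\]
Every variable $X$ carries a kind, constructors are well-kinded as in $F^\omega$,
and \emph{types} are the constructors of kind $\ast$. In $\fix X.A$, both $X$ and
$A$ have kind $\ast$, and $X$ must be \emph{positive} in $A$. This means that each
free occurrence of $X$ is reached from the root of $A$ through $\imp$, $\forall$
and $\mathsf{fix}$ only, entering the left side of $\imp$ an even number of times.
Let $\approx$ be the congruence generated by
\[
(\lb X.A)B\approx[B/X]A\qquad\text{and}\qquad \fix X.A\approx[\fix X.A/X]A .
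\]
System $\Fof$ assigns types to pure $\lb$-terms. It has the usual rules for
variables, abstraction and application, Curry-style introduction and elimination
of $\forall$, and replacement of a type by an $\approx$-equal one. System $\Ff$ is
the part that uses the kind $\ast$ only. We put
\[
\bot=\forall X.X\qquad\neg U=U\imp\bot\qquad\top=\forall X.X\imp X\qquad I=\lb x.x .
\]

\begin{thm}[Abel and Matthes \cite{AM}]\label{thm:target}
Every term typable in $\Fof$ is strongly $\beta$-normalising.
\end{thm}

Their system $\mathsf{Fix}^\omega$ is larger, having fixed points at all kinds. For
our fragment one takes the saturated-set model of $F^\omega$ and interprets
$\fix X.A$ as the least fixed point of an operator that is monotone by positivity.
The idea goes back to Mendler \cite{Men}.

%*****************************************************************************
\section{Comparison with the call-by-name fragment}\label{sec:nogo}

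The CGPS translation of $\lJmse$ satisfies
$[\ov t/x]\ov u\to_\beta^*\ov{[t/x]u}$ \cite[\S4.2]{ESMP}, and this is how it
simulates $\sigma$. We show that such a property is incompatible with the
unrestricted rule $\pi$. We use two standard facts \cite{Bar}: $\beta\eta$-reduction
is confluent, and, by postponement of $\eta$, a strongly $\beta$-normalising term is
strongly $\beta\eta$-normalising.

For a pure $\lb$-term $C$, let $h(C)\le\infty$ be the length of its head
reduction. The first lemma is folklore.

\begin{lem}\label{lem:head}
If $C\to_{\beta\eta}^*C'$, then $h(C')\le h(C)$.
\end{lem}

\begin{proof}
Assume $h(C)$ finite and use induction on it. It suffices to treat one step. A
reduct of a head normal form is a head normal form. Otherwise
$C=\lb\vec v.(\lb w.D)C_1\cdots C_n$ with $n\ge1$. Let $C^h$ be its head reduct.
We have $C'=C^h$ if the step is the head step, or the $\eta$-contraction of
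$\lb w.D$, or, for $n=1$, the $\eta$-contraction of the last abstraction in
$\lb\vec v$. The remaining steps are those inside $D$ or a $C_i$ and, for $n\ge2$,
the $\eta$-contraction of the last abstraction in $\lb\vec v$. After each of them
$C'$ has a head redex and $C^h\to_{\beta\eta}^*(C')^h$. The induction hypothesis
applies to $C^h$.
\end{proof}

The next lemma says that substitution cannot create a choice between two
variables, not even at a position that will eventually be erased.

\begin{lem}\label{lem:nochoice}
Let $C$ be strongly normalising, let $y\ne x$, and let $Q$ be any $\lb$-term. If
\[
[Q/x]C\to_{\beta\eta}^*C\qquad\text{and}\qquad[Q/x]C\to_{\beta\eta}^*[y/x]C ,
\]
then $x$ is not free in $C$.
\end{lem}

\begin{proof}
By induction on the size of $C$. By confluence, $C$ and $[y/x]C$ have the same
$\beta\eta$-normal form, so $x$ is not free in it. A free head variable survives
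reduction. Hence $x$ is not the head variable of the head normal form of $C$, and
\begin{equation}\label{eq:h}
h([Q/x]C)=h(C)=h([y/x]C)<\infty .
\end{equation}
Choose the bound variables of $C$ different from $x$, $y$ and the free variables
of $Q$.

Case $C=\lb v.D$. In general, $\lb v.D_1\to_{\beta\eta}^*\lb v.D_2$ implies
$D_1\to_{\beta\eta}^*D_2$. This is clear if there is no step at the root. Otherwise
$D_1\to_{\beta\eta}^*D_3v$ with $D_3\to_{\beta\eta}^*\lb v.D_2$, and then
$D_1\to_{\beta\eta}^*(\lb v.D_2)v\to_\beta D_2$. So the induction hypothesis
applies to $D$.

Case $C=vC_1\cdots C_n$, $n\ge0$. We have seen that $v\ne x$. Both reductions take
place inside the arguments, and the induction hypothesis applies to each $C_i$.

Case $C=(\lb v.D)C_1\cdots C_n$, $n\ge1$. By \eqref{eq:h} and
Lemma~\ref{lem:head}, $h$ is constant along both reductions. So neither contains a
head step. Neither contains an $\eta$-contraction of the leading abstraction,
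since that has the same result as a head step. Thus all steps take place inside
the body or the arguments, and the induction hypothesis applies to $D$ and to each
$C_i$.
\end{proof}

\begin{thm}\label{thm:nogo}
There is no map $\Phi$ from the simply-typable intuitionistic terms of $\lmmt$ to
pure $\lb$-terms such that:
\begin{enumerate}
\item[(a)] every $\Phi(t)$ is strongly normalising;
\item[(b)] if $t\to u$ by $\pi$ or $\sigma$, then $\Phi(t)\to_{\beta\eta}^+\Phi(u)$;
\item[(c)] for every well-typed substitution instance $[t/x]u$ there is a
$\lb$-term $Q$ (for example $\Phi(t)$) with
$[Q/x]\Phi(u)\to_{\beta\eta}^*\Phi([t/x]u)$;
\item[(d)] $\Phi([y/x]u)=[y/x]\Phi(u)$ for fresh $y$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $t;u$ for $\mu a.\com t{\mt w.\com ua}$, where $a,w\notin t,u$. Take distinct
variables $x,z$ and a fresh variable $y$, all of the same type. Then
\[
[(x;y)/x](x;z)\;=\;(x;y);z\;\to_\pi\;\mu a.\com x{\mt w.\com y{\mt w'.\com za}} .
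\]
The last term has two $\sigma$-redexes. The inner one leads to $x;z$ and the outer
one to $y;z$. All these terms are typable and intuitionistic. Put $C=\Phi(x;z)$.
By (b), (c) and (d) there is a $Q$ such that $[Q/x]C$ reduces, in at least one
step, both to $C$ and to $[y/x]C$. By Lemma~\ref{lem:nochoice}, $x$ is not free in
$C$. Hence $C=[Q/x]C\to_{\beta\eta}^+C$, contrary to (a).
\end{proof}

The translation of \cite{ESMP} satisfies (a), (c) and (d), and it satisfies (b) for
call-by-name steps. The one $\pi$-step in the proof is not of that kind.

\begin{rem}\label{rem:lafont}
In the classical calculus there is a further constraint, given by Lafont's example
\cite{GLT}. If $t$ and $u$ prove the same sequent, so does
$\mu a.\com{\mu b.\com ta}{\mt x.\com ua}$ for fresh $a,b,x$, and this term reduces
to both. Any simulation by $\beta$-reduction therefore gives $t$ and $u$
convertible images. In this sense the image of a proof can only be garbage.
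\end{rem}

%*****************************************************************************
\section{CGPS translations}\label{sec:cgps}

We first translate $\lmmt$ into a $\lb$-calculus with choice. We then represent
the terms of that calculus, and their reduction trees, by pure $\lb$-terms. Finally
we turn the trees into garbage.

\subsection{CPS translation with choice}\label{subsec:cps}
The calculus $\lch$ has the terms
\[
M,N::=x\mid\lb x.M\mid MN\mid M\oplus N .
\]
Its reduction $\to$ is the closure under all contexts of $\beta$ and of the rules
$M\oplus N\to M$ and $M\oplus N\to N$. Its types are those of the target. Its
typing rules are $\Gamma,x:U\vdash x:U$, replacement of a type by an
$\approx$-equal one, and
\begin{gather*}
\frac{\Gamma,x:U\vdash M:V\qquad\vec X\text{ not free in }\Gamma}
     {\Gamma\vdash\lb x.M:\forall\vec X.(U\imp V)}\qquad\quad
\frac{\Gamma\vdash M:U\qquad\Gamma\vdash N:U}{\Gamma\vdash M\oplus N:U}\\[1ex]
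\frac{\Gamma\vdash M:\forall\vec X.(U\imp V)\qquad\Gamma\vdash N:[\vec B/\vec X]U}
     {\Gamma\vdash MN:[\vec B/\vec X]V}\,.
\end{gather*}
The list $\vec X$ may be empty. Non-empty lists are needed only for
Section~\ref{sec:ho}.

We regard co-variables as variables of $\lch$, reserve one more variable $\zz$,
and put
\[
\dd=\lb y.\zz\qquad\qquad\cut=\lb xa.\,(x\,a\,\dd)\oplus(a\,x).
\]
Thus $\cut\,M\,N\to^+M\,N\,\dd$ and $\cut\,M\,N\to^+N\,M$. The translation
$\cps T$ is in Figure~\ref{fig:cps}; variables that appear only on the right-hand
sides are fresh. A term receives two continuations. The first stands for a
co-term, and the second is the one to which a $\lb$-abstraction hands its body.

\begin{figure}[ht]
\caption{CPS translation of $\lmmt$ into $\lch$}\label{fig:cps}
\[
\begin{array}{rcl@{\qquad}rcl}
\cps x&=&\lb bw.\,x\,b\,w&
\cps a&=&\lb y.\,a\,\cps y\\[.5ex]
\cps{\lb x.t}&=&\lb bw.\,w\,\bigl(\lb ya.\,\cut\,y\,(\lb x.\,\cut\,\cps t\,a)\bigr)&
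\cps{u::e}&=&\lb y.\,y\,\dd\,(\lb v.\,v\,\cps u\,\cps e)\\[.5ex]
\cps{\mu a.c}&=&\lb bw.\,(\lb a.\cps c)\,\bigl(\lb y.\,(b\,y)\oplus(y\,b\,w)\bigr)&
\cps{\mt x.c}&=&\lb x.\cps c\\[.5ex]
\cps{\com te}&=&\cut\,\cps t\,\cps e
\end{array}
\]
\end{figure}

Terms and co-terms are applied to each other, so their types are recursive. For
fresh $Z$ put
\begin{gather*}
\Tm(V)=\fix Z.\,\neg Z\imp\neg V\imp\bot\qquad\qquad\Co(V)=\neg\Tm(V)\\
X^+=X\qquad\qquad(A\imp B)^+=\Tm(A^+)\imp\neg\Co(B^+).
\end{gather*}
The variable $Z$ is positive, and
\begin{equation}\label{eq:Tm}
\Tm(V)\approx\Co(V)\imp\neg V\imp\bot .
\end{equation}

\begin{lem}[Type soundness]\label{lem:cps-types}
Let $T$ be typed in the contexts $\Gamma,\Delta$. Declare $\zz:\bot$,
$x:\Tm(A^+)$ for $x:A$ in $\Gamma$, and $a:\Co(A^+)$ for $a:A$ in $\Delta$. Then
$\cps T$ has type $\Tm(A^+)$, $\Co(A^+)$ or $\bot$, according as $T$ is a term of
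type $A$, a co-term of type $A$, or a command.
\end{lem}

\begin{proof}
By induction on the derivation. The term $\dd$ has every type $\neg U$. By
\eqref{eq:Tm}, $\cut$ has every type $\Tm(V)\imp\Co(V)\imp\bot$, which settles
commands. In the clauses for a term of type $A$, declare $b:\Co(A^+)$ and
$w:\neg A^+$; by \eqref{eq:Tm} we must give the body type $\bot$. This is immediate
for $x$. For $\mu a.c$ it holds because
$\lb y.(b\,y)\oplus(y\,b\,w)$ has type $\Co(A^+)$. For $\lb x.t$ of type
$A=A_1\imp A_2$, the declarations $x,y:\Tm(A_1^+)$ and $a:\Co(A_2^+)$ give the
argument of $w$ the type $A^+$. In the clauses for a co-term of type $A$, the
outer bound variable has type $\Tm(A^+)$, and for $u::e$ we declare $v:A^+$.
\end{proof}

\begin{lem}\label{lem:cps-subst}
The following hold in $\lch$, for fresh $b,w,y$.
\begin{enumerate}
\item $\lb bw.\cps t\,b\,w\to^*\cps t$ and $\lb y.\cps e\,y\to\cps e$.
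\item $[\cps t/x]\cps T\to^*\cps{[t/x]T}$.
\item $\lb x.\cps e\,\cps x\to^+\cps e$ if $x\notin e$.
\item $[\cps e/a]\cps T\to^*\cps{[e/a]T}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) $\cps t$ begins with two abstractions and $\cps e$ with one.

(2) By induction on $T$. The case $T=x$ is (1). In the other cases the
substitution passes through the defining clause.

(3) Contract the displayed redex. If $e=a$, we get
$\lb x.a\,([\cps x/y]\cps y)$, and if $e=\mt y.c$, we get
$\lb x.[\cps x/y]\cps c$. Both reduce to $\cps e$ by (2). In the remaining case
$\cps e$ has the form $\lb y.y\,\dd\,N$ with $x,y\notin N$, and
$\lb x.\cps x\,\dd\,N\to^*\lb x.x\,\dd\,N$.

(4) By induction on $T$. The case $T=a$ is (3).
\end{proof}

\begin{prop}\label{prop:cps}
For arbitrary expressions, $T\to T'$ implies $\cps T\to^+\cps{T'}$ in $\lch$.
\end{prop}

\begin{proof}
Each clause contains the translation of each immediate subexpression, so it
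suffices to treat steps at the root. The numbers refer to
Lemma~\ref{lem:cps-subst}.

Case $\beta$. Let $N=\lb ya.\,\cut\,y\,(\lb x.\,\cut\,\cps t\,a)$. Then
\begin{align*}
\cps{\com{\lb x.t}{u::e}}&\to^+\cps{u::e}\,\cps{\lb x.t}
 \to\cps{\lb x.t}\,\dd\,(\lb v.v\,\cps u\,\cps e)\\
&\to^*N\,\cps u\,\cps e
 \to^*\cut\,\cps u\,(\lb x.\,\cut\,\cps t\,\cps e)=\cps{\com u{\mt x.\com te}} .
\end{align*}

Case $\pi$. By (1) and (4),
\begin{align*}
\cps{\com{\mu a.c}e}&\to^+\cps{\mu a.c}\,\cps e\,\dd
 \to^*(\lb a.\cps c)\bigl(\lb y.(\cps e\,y)\oplus(y\,\cps e\,\dd)\bigr)\\
&\to(\lb a.\cps c)(\lb y.\cps e\,y)\to(\lb a.\cps c)\,\cps e\to^+\cps{[e/a]c} .
\end{align*}

Case $\sigma$. By (2),
$\cps{\com t{\mt x.c}}\to^+(\lb x.\cps c)\,\cps t\to^+\cps{[t/x]c}$.

Case $\eta_{\mt}$. By (3),
$\cps{\mt x.\com xe}\to^+\lb x.\cps e\,\cps x\to^+\cps e$.

Case $\eta_\mu$. By (2), $\cps{\com ta}\to^+\cps a\,\cps t\to^+a\,\cps t$. As
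$a\notin t$, (1) gives
\[
\cps{\mu a.\com ta}\to^+\lb bw.(b\,\cps t)\oplus(\cps t\,b\,w)
\to\lb bw.\cps t\,b\,w\to^*\cps t.\qedhere
\]
\end{proof}

%-----------------------------------------------------------------------------
\subsection{Objects and reduction trees}\label{subsec:objects}

We also write $M\mathbin{@}N$ for $MN$, and let $\diamond$ range over $@$ and
$\oplus$. Steps of $\lch$ are named by \emph{addresses}
$p::=\al\mid\ar\mid\mathsf1p\mid\mathsf2p$. The list $\St(M)$ of the steps of $M$
is defined as follows.
\begin{itemize}
\item $\St(x)$ is empty.
\item $\St(\lb x.M)$ consists of the $(p,\lb x.M')$ for $(p,M')$ in $\St(M)$.
\item $\St(M\diamond N)$ consists of the $(\mathsf1p,M'\diamond N)$ for $(p,M')$ in
$\St(M)$, then the $(\mathsf2p,M\diamond N')$ for $(p,N')$ in $\St(N)$, then the
root steps. The root steps of $M\oplus N$ are $(\al,M),(\ar,N)$. The term
$(\lb x.M_0)N$ has the root step $(\al,[N/x]M_0)$, and other applications have none.
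\end{itemize}
Thus $M\to M'$ if and only if some $(p,M')$ occurs in $\St(M)$.

In the rest of this subsection, all reductions are $\beta$-reductions of pure
$\lb$-terms. Every abbreviation below is a fixed $\lb$-term into which the
displayed arguments are inserted. Hence abbreviations commute with substitution,
and we may reduce inside their arguments.

\medskip\noindent\emph{Data.}
Tuples are $\tup{Q_1,\dots,Q_n}=\lb k.k\,Q_1\cdots Q_n$, and $\lb\tup{x,y}.Q$ means
$\lb s.s\,(\lb xy.Q)$. With $\vec k=k_1k_2k_3k_4$, we identify addresses with their
codes
\[
\al=\lb\vec k.k_1\qquad\ar=\lb\vec k.k_2\qquad
\mathsf1P=\lb\vec k.k_3P\qquad\mathsf2P=\lb\vec k.k_4P .
\]
Lists with labelled entries, concatenation, comprehension (which binds $p,q$ in
$P,Q$) and trees are encoded by
\begin{align*}
\lst{(P_i,Q_i)}_{i\le k}&=\lb cn.\,c\,P_1Q_1\,(\cdots(c\,P_kQ_k\,n)\cdots)\\
L\cat L'&=\lb cn.\,L\,c\,(L'c\,n)\\
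\{(P,Q)\mid(p,q)\in L\}&=\lb cn.\,L\,(\lb pq.\,c\,P\,Q)\,n\\
\node(L)&=\lb k.\,k\,\{(p,q\,k)\mid(p,q)\in L\}.
\end{align*}
Concatenations and comprehensions of explicit lists $\lst{\cdots}$ reduce to the
expected explicit lists, whatever the entries are. In particular,
\begin{equation}\label{eq:fold}
\node\bigl(\lst{(P_i,Q_i)}_i\bigr)\,K\;\to^+\;K\,\lst{(P_i,Q_iK)}_i .
\end{equation}

\medskip\noindent\emph{Objects.}
An object is a tuple $\tup{Q,W,L,D}$ of a state and three methods. We define
\begin{gather*}
\tree(O)=O\,(\lb swld.\,w\,s)\qquad\qquad\val(O)=O\,(\lb swld.\,l\,s)\\
O\cdot P=O\,\bigl(\lb swld.\,d\,s\,P\,(\lb s'.\tup{s',w,l,d})\,I\bigr).
\end{gather*}
For $O=\tup{Q,W,L,D}$ we have
\begin{equation}\label{eq:obj}
\tree(O)\to^+W\,Q,\qquad\val(O)\to^+L\,Q,\qquad
O\cdot P\to^+D\,Q\,P\,(\lb s.\tup{s,W,L,D})\,I .
\end{equation}
When $O$ represents a term, $\tree(O)$ is to be its reduction tree and $O\cdot p$
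its reduct at address $p$. The list $\val(O)$ holds a function if the term is an
abstraction, and is empty otherwise. The method $D$ answers either with a new
state or with a complete object.

The objects we need are defined in Figure~\ref{fig:objects}. None of the
definitions is recursive. The tree of $M\diamond N$ is built by an iteration with
$H_\diamond$ over the tree of $M$, and inside it an iteration with $J_\diamond$
over the tree of $N$.

\begin{figure}[ht]
\caption{Objects for variables, abstractions and binary nodes}\label{fig:objects}
\begin{align*}
\nil&=\tup{I,\ \lb s.\node(\lst{\,}),\ \lb s.\lst{\,},\ \lb spij.\,i\,s}\\
\lam(F)&=\tup{F,\ \lb f.\tree(f\,\nil),\ \lb f.\lst{(\al,f)},\
          \lb fpij.\,i\,(\lb x.(f\,x)\cdot p)}\\
\bin_\diamond(O_1,O_2)&=\tup{\tup{O_1,O_2},\ W_\diamond,\ \lb s.\lst{\,},\ D_\diamond}
\\[1.5ex]
D_\diamond&=\lb\tup{x,y}.\lb pij.\;p\;(j\,C^{\al}_\diamond(x,y))\;
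  (j\,C^{\ar}_\diamond(x,y))\;
  (\lb q.\,i\,\tup{x\cdot q,\,y})\;(\lb q.\,i\,\tup{x,\,y\cdot q})\\
W_\diamond&=\lb\tup{x,y}.\;\tree(y)\;J_\diamond(\tree(x)\,H_\diamond,\,x)\;y\\
H_\diamond&=\lb mxy.\;\{(\mathsf1p,\ \tree(y)\;J_\diamond(q,\,x\cdot p)\;y)\mid(p,q)\in m\}\\
J_\diamond(k,x)&=\lb my.\;\node\bigl(k\,x\,y\cat
   \{(\mathsf2p,\ q\,(y\cdot p))\mid(p,q)\in m\}\cat R_\diamond(x,y)\bigr)
\end{align*}
\[
\begin{array}{l@{\qquad}l}
C^{\al}_\oplus(x,y)=x&C^{\al}_@(x,y)=\val(x)\,(\lb pfn.\,f\,y)\,\nil\\[.5ex]
C^{\ar}_\oplus(x,y)=y&C^{\ar}_@(x,y)=\nil\\[.5ex]
R_\oplus(x,y)=\lst{(\al,\tree(x)),(\ar,\tree(y))}&
R_@(x,y)=\{(p,\tree(f\,y))\mid(p,f)\in\val(x)\}
\end{array}
\]
\end{figure}

For $M$ in $\lch$ we define the object $M^\circ$ by
\[
x^\circ=x\qquad(\lb x.M)^\circ=\lam(\lb x.M^\circ)\qquad
(M\diamond N)^\circ=\bin_\diamond(M^\circ,N^\circ).
\]
Clearly $([N/x]M)^\circ=[N^\circ/x]M^\circ$. Let $M^\bullet$ be $M^\circ$ with $\nil$
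substituted for all free variables. The closed term $\tau(M)$ is defined by
\begin{gather*}
\tau(x)=\node(\lst{\,})\qquad\qquad\tau(\lb x.M)=\tau(M)\\
\tau(M\diamond N)=\tau(N)\;J_\diamond\bigl(\tau(M)\,H_\diamond,\,M^\bullet\bigr)\;N^\bullet .
\end{gather*}
It is a partially evaluated form of $\tree(M^\bullet)$. The evaluation is stopped
at a point where a step in $M$ and a step in $N$ both give back a term of the same
shape. This is the content of part (3) of the next lemma.

\begin{lem}\label{lem:unfold}
Let $M$ be any term of $\lch$, and let $\St(M)=(p_1,M_1),\dots,(p_k,M_k)$.
\begin{enumerate}
\item $M^\circ\cdot p_i\to^*M_i^\circ$ and $M^\bullet\cdot p_i\to^*M_i^\bullet$.
\item $\tree(M^\bullet)\to^*\tau(M)$.
\item $\tau(M)\to^*\node\bigl(\lst{(p_i,\tau(M_i))}_i\bigr)$. Hence, by
\eqref{eq:fold}, $\tau(M)\,K\to^+K\,\lst{(p_i,\tau(M_i)\,K)}_i$ for every $K$.
\end{enumerate}
\end{lem}

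\begin{proof}
(1) From \eqref{eq:obj} and Figure~\ref{fig:objects} we get, for arbitrary
$\lb$-terms $F,O_1,O_2,P$,
\begin{align*}
\lam(F)\cdot P&\to^*\lam(\lb x.(F\,x)\cdot P)\\
\bin_\diamond(O_1,O_2)\cdot\mathsf1P&\to^*\bin_\diamond(O_1\cdot P,\,O_2)\\
\bin_\diamond(O_1,O_2)\cdot\mathsf2P&\to^*\bin_\diamond(O_1,\,O_2\cdot P)\\
\bin_\diamond(O_1,O_2)\cdot\rho&\to^*C^\rho_\diamond(O_1,O_2)\qquad(\rho\in\{\al,\ar\})\\
C^{\al}_@(\lam(F),O_2)&\to^*F\,O_2 .
\end{align*}
The first claim follows by induction on $M$. The first three lines deal with steps
below the root. The last two deal with root steps, because
$(\lb x.M_0^\circ)N^\circ\to([N/x]M_0)^\circ$. The second claim follows by
substituting $\nil$ for the free variables.

(2) By induction on $M$. For a variable, $\tree(\nil)\to^*\node(\lst{\,})$. Next,
$(\lb x.M)^\bullet=\lam(F)$ for a term $F$ with $F\,\nil\to M^\bullet$, so
\[
\tree((\lb x.M)^\bullet)\to^*\tree(F\,\nil)\to\tree(M^\bullet)\to^*\tau(M).
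\]
Finally,
\[
\tree((M\diamond N)^\bullet)\to^*
\tree(N^\bullet)\;J_\diamond(\tree(M^\bullet)\,H_\diamond,\,M^\bullet)\;N^\bullet
\to^*\tau(M\diamond N).
\]

(3) By induction on $M$, with (1) and (2) available for all terms. The case of a
variable is trivial. The case of an abstraction is the induction hypothesis, since
addresses and $\tau$ both ignore $\lb x$. Consider $M\diamond N$, with
$\St(M)=(p_i,M_i)_i$ and $\St(N)=(q_j,N_j)_j$. Put
$J=J_\diamond(\tau(M)H_\diamond,M^\bullet)$. The induction hypothesis for $N$ gives
\[
\tau(M\diamond N)=\tau(N)\,J\,N^\bullet
\to^+J\;\lst{(q_j,\tau(N_j)\,J)}_j\;N^\bullet\to^*\node(L_1\cat L_2\cat L_3),
\]
where
\[
L_1=\tau(M)\,H_\diamond\,M^\bullet N^\bullet,\qquad
L_2=\lst{(\mathsf2q_j,\ \tau(N_j)\,J\,(N^\bullet\cdot q_j))}_j,\qquad
L_3=R_\diamond(M^\bullet,N^\bullet).
\]
We show that these lists yield the three parts of $\St(M\diamond N)$. By the
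induction hypothesis for $M$, and then by (1) and (2),
\begin{align*}
L_1&\to^+H_\diamond\;\lst{(p_i,\tau(M_i)H_\diamond)}_i\;M^\bullet N^\bullet\\
&\to^*\lst{(\mathsf1p_i,\ \tree(N^\bullet)\;
   J_\diamond(\tau(M_i)H_\diamond,\,M^\bullet\cdot p_i)\;N^\bullet)}_i\\
&\to^*\lst{(\mathsf1p_i,\ \tau(N)\;
   J_\diamond(\tau(M_i)H_\diamond,\,M_i^\bullet)\;N^\bullet)}_i
 \;=\;\lst{(\mathsf1p_i,\tau(M_i\diamond N))}_i .
\end{align*}
By (1),
\[
L_2\to^*\lst{(\mathsf2q_j,\ \tau(N_j)\,J\,N_j^\bullet)}_j
=\lst{(\mathsf2q_j,\tau(M\diamond N_j))}_j .
\]
If $\diamond$ is $\oplus$, then $L_3\to^*\lst{(\al,\tau(M)),(\ar,\tau(N))}$ by (2).
If $\diamond$ is $@$ and $M$ is not an abstraction, then $\val(M^\bullet)$, and with
it $L_3$, reduces to $\lst{\,}$. If $\diamond$ is $@$ and $M=\lb x.M_0$, then
$M^\bullet=\lam(F)$ for a term $F$ with $F\,N^\bullet\to([N/x]M_0)^\bullet$. By (2),
\[
L_3\to^*\lst{(\al,\tree(F\,N^\bullet))}\to^*\lst{(\al,\tau([N/x]M_0))}.\qedhere
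\]
\end{proof}

We turn to types. With fresh variables $S,Y,Z$, put
\begin{align*}
U+V&=\forall Y.(U\imp Y)\imp(V\imp Y)\imp Y\\
\Adr&=\fix Z.\forall Y.\,Y\imp Y\imp(Z\imp Y)\imp(Z\imp Y)\imp Y\\
\List(U)&=\forall Y.(\Adr\imp U\imp Y\imp Y)\imp Y\imp Y\\
\Tree&=\forall Y.(\List(Y)\imp Y)\imp Y\\
\Obj(U)&=\fix Z.\forall Y.\bigl(\forall S.\,S\imp(S\imp\Tree)\imp(S\imp\List(U))\\
&\hspace{11em}\imp(S\imp\Adr\imp(S+Z))\imp Y\bigr)\imp Y .
\end{align*}
The variable $Z$ lies on the left of two implications in $\Adr$ and of four in
$\Obj(U)$, so both types are well formed. The position of $U$ in $\Obj(U)$ is also
positive. Define $U^\circ$ by
\[
(U\imp V)^\circ=\Obj(U^\circ)\imp\Obj(V^\circ),
\]
and homomorphically on all other constructors. This map preserves kinds and
positivity and commutes with substitution. Hence it preserves $\approx$.

\begin{lem}[Type soundness]\label{lem:obj-types}
Let $x_1:U_1,\dots,x_n:U_n\vdash M:U$ in $\lch$. Then, in $\Fof$,
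\[
x_1:\Obj(U_1^\circ),\dots,x_n:\Obj(U_n^\circ)\vdash M^\circ:\Obj(U^\circ),\qquad
\vdash M^\bullet:\Obj(U^\circ),\qquad\vdash\tau(M):\Tree .
\]
If the given derivation uses the kind $\ast$ only, these hold in $\Ff$.
\end{lem}

\begin{proof}
Addresses and the list operations have their expected types, and
$L:\List(\Tree)$ implies $\node(L):\Tree$. Unfolding $\Obj(U)$ shows that
$\tup{Q,W,L,D}:\Obj(U)$ whenever, for some \emph{state type} $S$,
\[
Q:S,\qquad W:S\imp\Tree,\qquad L:S\imp\List(U),\qquad D:S\imp\Adr\imp(S+\Obj(U)).
\]
Conversely, let $O:\Obj(U)$ and $P:\Adr$. Instantiating $Y$ in $\Obj(U)$ by the
respective result type gives $\tree(O):\Tree$, $\val(O):\List(U)$ and
$O\cdot P:\Obj(U)$. In the last case the sum is eliminated at $\Obj(U)$, and
$\tup{s',w,l,d}$ is typed by the preceding rule. With state type $\top$ we get
$\nil:\Obj(U)$ for every $U$. So the claim on $M^\bullet$ always follows from the
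one on $M^\circ$.

Now use induction on the derivation. Variables and conversion are immediate.

\emph{Abstraction.} Take the state type
$S=\forall\vec X.(\Obj(U^\circ)\imp\Obj(V^\circ))$, which is the translation of the
type of $\lb x.M$. By the induction hypothesis, $\lb x.M^\circ:S$. Let $f:S$ and
$p:\Adr$. Instantiating $f$ at $\vec X$ gives $\tree(f\,\nil):\Tree$ and, after
generalising again, $\lb x.(f\,x)\cdot p:S$. Also $\lst{(\al,f)}:\List(S)$. Hence
$\lam(\lb x.M^\circ):\Obj(S)$. The claim on $\tau$ is the induction hypothesis.

\emph{Application and choice.} Let $V_1,V_2,V_3$ be the types of $M$, $N$ and
$M\diamond N$, and put $\Omega_i=\Obj(V_i^\circ)$. Let $x:\Omega_1$ and
$y:\Omega_2$. For $\oplus$ the three types coincide. For $@$, an entry $f$ of
$\val(x)$ has type $V_1^\circ$, and instantiation at $\vec B^\circ$ gives
$f:\Omega_2\imp\Omega_3$. In both cases
\[
C^{\al}_\diamond(x,y),\ C^{\ar}_\diamond(x,y):\Omega_3\qquad\text{and}\qquad
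R_\diamond(x,y):\List(\Tree).
\]
Put $\Theta_1=\Omega_1\imp\Omega_2\imp\List(\Tree)$ and
$\Theta_2=\Omega_2\imp\Tree$. For $k:\Theta_1$ we read off
\[
J_\diamond(k,x):\List(\Theta_2)\imp\Theta_2,\qquad\text{so}\qquad
Q\;J_\diamond(k,x)\;y:\Tree\quad\text{for every }Q:\Tree .
\]
It follows that $H_\diamond:\List(\Theta_1)\imp\Theta_1$, and so
$Q\,H_\diamond:\Theta_1$ for every $Q:\Tree$. With the induction hypotheses, this
gives $\tau(M\diamond N):\Tree$. For the state type
$S=\forall Y.(\Omega_1\imp\Omega_2\imp Y)\imp Y$, it also gives
$W_\diamond:S\imp\Tree$. Finally $D_\diamond:S\imp\Adr\imp(S+\Omega_3)$, because
$\tup{x\cdot q,y}$ and $\tup{x,y\cdot q}$ have type $S$ for $q:\Adr$. Hence
$(M\diamond N)^\circ:\Omega_3$.
\end{proof}

%-----------------------------------------------------------------------------
\subsection{CGPS translation for $\lmmt$}\label{subsec:cgps}

For $M$ in $\lch$ and a pure $\lb$-term $G$, the garbage, we define
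\[
E=\lb m.\,m\,(\lb pq.q)\qquad\qquad(M:G)=\tau(M)\,E\,G .
\]

\begin{thm}[Elimination of choice]\label{thm:choice}
Let $\St(M)=(p_1,M_1),\dots,(p_k,M_k)$.
\begin{enumerate}
\item $(M:G)\to_\beta^+(M_1:(M_2:\cdots(M_k:G)\cdots))$, which is $G$ if $k=0$.
\item If $M$ is strongly normalising, then $(M:G)\to_\beta^+G$, and
$(M:G)\to_\beta^+(M':G)$ whenever $M\to M'$.
\item If $M$ is typable, then $\vdash\lb g.(M:g):\top$ and $M$ is strongly
normalising.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma~\ref{lem:unfold}(3),
\begin{equation}\label{eq:E}
\tau(M)\,E\to_\beta^+E\,\lst{(p_i,\tau(M_i)\,E)}_i ,
\end{equation}
and $E\,\lst{(p_i,Q_i)}_i\,G\to_\beta^+Q_1(Q_2\cdots(Q_k\,G)\cdots)$ for all $Q_i$.

(2) The first claim, for all $G$ at once, follows from (1) by well-founded
induction on $M$. For the second, let $M'=M_j$. In the right-hand side of (1),
apply the first claim to every $M_i$ with $i\ne j$. What remains is $(M_j:G)$.

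(3) We have $E:\List(Y\imp Y)\imp Y\imp Y$. By Lemma~\ref{lem:obj-types},
$\tau(M)\,E:Y\imp Y$, which gives the typing. By Theorem~\ref{thm:target},
$\tau(M)\,E$ is strongly normalising. By \eqref{eq:E}, for any step $N\to N'$ of
$\lch$, the term $\tau(N)\,E$ reduces in at least one step to a term containing
$\tau(N')\,E$. So an infinite reduction of $M$ would give one of $\tau(M)\,E$.
\end{proof}

The CGPS translation of an expression $T$ is
\[
\ov T=\lb g.\,(\cps T:g).
\]

\begin{thm}[Simulation]\label{thm:simulation}
The size of $\ov T$ is $O(|T|^2)$. If $T$ is typable, then $\vdash\ov T:\top$ in
$\Ff$, and $T\to T'$ in $\lmmt$ implies $\ov T\to_\beta^+\ov{T'}$.
\end{thm}

\begin{proof}
The clauses for $\cps T$ and $M^\circ$ use the translation of each immediate
subexpression once, so both maps increase size at most linearly. The term
$\tau(M\diamond N)$ contains one copy each of $\tau(M)$ and $\tau(N)$, and a bounded
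number of copies of $M^\bullet$ and $N^\bullet$. Hence
\[
|\tau(M\diamond N)|\le|\tau(M)|+|\tau(N)|+O(|M\diamond N|),
\]
and $|\tau(M)|=O(|M|^2)$.

Let $T$ be typable. By Lemma~\ref{lem:cps-types}, $\cps T$ is typable, using the
kind $\ast$ only. By Theorem~\ref{thm:choice}(3), $\ov T:\top$ and $\cps T$ is
strongly normalising. If $T\to T'$, then $\cps T\to^+\cps{T'}$ by
Proposition~\ref{prop:cps}. Every term of this reduction is strongly normalising,
so Theorem~\ref{thm:choice}(2) applies to each of its steps.
\end{proof}

The proof shows that the simulation continues along every reduction sequence that
starts from a typable expression. We thus recover, by translation, the result of
\cite{Pol,DN} for the implicational calculus.

\begin{cor}
The typable expressions of $\lmmt$ are strongly normalising.
\end{cor}

\begin{rem}
Theorem~\ref{thm:simulation} respects the two constraints of
Section~\ref{sec:nogo}. The map $M\mapsto M^\circ$ commutes with substitution, but
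$M^\circ$ performs a step of $M$ only when it is given the address. The map $\tau$
supplies the addresses, at the price of replacing the free variables by $\nil$.
This is where condition (c) of Theorem~\ref{thm:nogo} is lost. In agreement with
Remark~\ref{rem:lafont}, $\ov T$ reduces to $I$ for every typable $T$.
\end{rem}

\begin{rem}\label{rem:wn}
If $M$ is not strongly normalising, then $(M:G)$ has no head normal form. Otherwise
take a counterexample with $h((M:G))$ least, and let $M_j$ be the first reduct in
$\St(M)$ that is not strongly normalising. By Theorem~\ref{thm:choice}, $(M:G)$
reduces to some $(M_j:G')$, and the contraction of $E\,\lst{\cdots}$ on the way is a
head step. Lemma~\ref{lem:head} gives $h((M_j:G'))<h((M:G))$, a contradiction. So,
for an arbitrary expression $T$, the term $\ov T$ has a head normal form exactly
when $\cps T$ is strongly normalising. In particular, weak normalisation of the
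target would suffice for all our results.
\end{rem}

%*****************************************************************************
\section{Higher-order systems}\label{sec:ho}

We now give the source all the types of $\Fof$, so that source and target have the
same type language. Sections~\ref{subsec:objects} and~\ref{subsec:cgps} already
cover these types. Only the first stage has to be extended.

\subsection{The calculus}
As in \cite[\S5]{ESMP}, we add terms $\Lambda X.t$ and co-terms $B::e$, where $B$
is a constructor. Their typing rules are
\[
\frac{\Gamma\vdash t:A\,|\,\Delta\qquad X\text{ not free in }\Gamma,\Delta}
     {\Gamma\vdash\Lambda X.t:\forall X.A\,|\,\Delta}\qquad\quad
\frac{\Gamma\,|\,e:[B/X]A\vdash\Delta\qquad B\text{ of the kind of }X}
     {\Gamma\,|\,B::e:\forall X.A\vdash\Delta}\,,
\]
and the type of a term or co-term may be replaced by an $\approx$-equal one. There
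are two more reduction rules, of which the second acts inside the constructors that
occur in an expression:
\[
(\beta_2)\quad\com{\Lambda X.t}{B::e}\to\com{[B/X]t}e\qquad\qquad
(\beta_0)\quad(\lb X.A)B\to[B/X]A .
\]
We call this system $\lmmt^\omega_{\mathsf{fix}}$. It contains the second-order and
higher-order calculi of \cite{ESMP}, once their domains of individuals are read as
$\ast$.

\subsection{CGPS translation}
To simulate $\beta_0$ strictly, constructors must leave a trace in the terms.
Reserve a term variable $X^\flat$ for each $X$, and put
\begin{gather*}
(\lb X.A)^\flat=\lb X^\flat.A^\flat\qquad(AB)^\flat=A^\flat B^\flat\qquad
(A\imp B)^\flat=A^\flat\oplus B^\flat\\
(\forall X.A)^\flat=(\fix X.A)^\flat=\dd\,(\lb X^\flat.A^\flat).
\end{gather*}
Kinds become types by $\ast^\flat=\bot$ and
$(\kappa_1\to\kappa_2)^\flat=\kappa_1^\flat\imp\kappa_2^\flat$. Declare $\zz:\bot$,
and $X^\flat:\kappa^\flat$ for $X$ of kind $\kappa$. By induction, a constructor $B$
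of kind $\kappa$ then satisfies $B^\flat:\kappa^\flat$ in $\lch$. We extend
Figure~\ref{fig:cps} by
\[
\cps{\Lambda X.t}=\lb bw.\,w\,(\lb X^\flat a.\,\cut\,\cps t\,a)\qquad\qquad
\cps{B::e}=\lb y.\,y\,\dd\,(\lb v.\,v\,B^\flat\,\cps e).
\]
For $X$ of kind $\kappa$, put
\[
(\forall X.A)^+=\forall X.(\kappa^\flat\imp\neg\Co(A^+)),
\]
and let $(\cdot)^+$ be homomorphic on $\lb X.A$, $AB$ and $\fix X.A$. The position of
$V$ is positive both in $\Tm(V)$ and in $\neg\Co(V)$. Therefore $(\cdot)^+$
preserves positivity and is well defined. It preserves kinds and commutes with
substitution, so it preserves $\approx$. As before, $\ov T=\lb g.(\cps T:g)$.

\begin{thm}[Simulation]\label{thm:ho}
For $T$ in $\lmmt^\omega_{\mathsf{fix}}$, the size of $\ov T$ is $O(|T|^2)$. If $T$
is typable, then $\vdash\ov T:\top$ in $\Fof$, and $T\to T'$ implies
$\ov T\to_\beta^+\ov{T'}$. If the typing of $T$ uses the kind $\ast$ only, then
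$\ov T$ is typed in $\Ff$.
\end{thm}

\begin{proof}
We extend the three results of Section~\ref{subsec:cps}. The proof of
Theorem~\ref{thm:simulation} then applies unchanged.

In Lemma~\ref{lem:cps-types}, add the declarations $X^\flat:\kappa^\flat$ to the
context. Their types are closed, so they do not obstruct generalisation. For
$\Lambda X.t$, the abstraction rule of $\lch$ with $\vec X=X$ gives
$\lb X^\flat a.\,\cut\,\cps t\,a:(\forall X.A)^+$. For $B::e$, declare
$v:(\forall X.A)^+$. The application rule gives
$v\,B^\flat:\neg\Co([B^+/X]A^+)$, and $[B^+/X]A^+=([B/X]A)^+$. Conversion is sound
because $(\cdot)^+$ preserves $\approx$.

Lemma~\ref{lem:cps-subst} keeps its proof, since $\cps{\Lambda X.t}$ begins with two
abstractions and $\cps{B::e}$ has the form $\lb y.y\,\dd\,N$.

For Proposition~\ref{prop:cps}, structural inductions give
$[B^\flat/X^\flat]A^\flat=([B/X]A)^\flat$ and
$[B^\flat/X^\flat]\cps T=\cps{[B/X]T}$. By the first equation, a $\beta_0$-step
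becomes a $\beta$-step. By the second,
\begin{align*}
\cps{\com{\Lambda X.t}{B::e}}&\to^+\cps{B::e}\,\cps{\Lambda X.t}
\to^*(\lb X^\flat a.\,\cut\,\cps t\,a)\,B^\flat\,\cps e\\
&\to^*\cut\,\cps{[B/X]t}\,\cps e=\cps{\com{[B/X]t}e}.\qedhere
\end{align*}
\end{proof}

\begin{cor}
The typable expressions of $\lmmt^\omega_{\mathsf{fix}}$ are strongly normalising.
\end{cor}

%*****************************************************************************
\section{Further remarks}\label{sec:remarks}

\textbf{Contributions.} The extension of garbage passing to $\lmmt$ that was
proposed in \cite{ESMP} has a two-sided answer for unrestricted reduction. With the
substitution lemma it is impossible, already for intuitionistic terms. Without that
lemma it is possible for the whole classical calculus, at all orders, with $\beta$
as the only rule of the target. Theorem~\ref{thm:choice} does not depend on
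$\lmmt$. It converts any strict simulation by typable terms of $\lch$ into one by
pure $\lb$-terms, at a quadratic cost in size.

\textbf{Translations and strong normalisation.} The idea of joining two
double-negation readings of a cut by a choice operator is Laird's \cite{Laird}, and
Section~\ref{subsec:cps} is a variation on it. The type $\Tm(V)$ is a syntactic form
of the fixed point that defines Barbanera and Berardi's symmetric candidates
\cite{BB}. The use of $\eta$-expanded variables to avoid $\eta$ in the target is
found in \cite{ESMNP13,ESMNP14}. Strong normalisation of non-confluent classical
calculi with richer types is known in several cases, among them $F^\omega$
\cite{LM} and inductive and coinductive types \cite{KT}. What we claim as new is
the simulation by pure $\beta$-reduction, together with Theorem~\ref{thm:nogo}.

\textbf{Garbage.} In \cite{ESMP}, garbage is built with an operator $\mathsf s$ of
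which only $\mathsf s\,G\to_\beta^+G$ is required. By Theorem~\ref{thm:choice}(2),
each $(M:\cdot)$ with $M$ strongly normalising is such an operator, and composition
of these operators does the work of choice. Attaching to a term a functional that
describes its reductions goes back to Gandy \cite{Gan} and de Vrijer \cite{dV}.
There the functionals are compared by their values, whereas here one must reduce to
the other. The type $\Obj(U)$ follows the known encoding of coinductive types with
corecursion \cite{Geu}, and the tree of $M\diamond N$ follows the expansion law of
process calculi \cite{Mil}. Inferring strong from weak normalisation through a
translation, as in Remark~\ref{rem:wn}, is in the spirit of \cite{Sor}.

\textbf{Future work.} We use recursive types in both stages, and we do not know
whether a translation of polynomial size can be typed in plain system $F$. Our
translation also does not simulate all untyped reductions: by Remark~\ref{rem:wn},
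it fails on a step from a divergent expression to a typable one. We leave open
whether another structural translation can avoid this.

\end{document}
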